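# Quantile Coherency in the Tails: Limit Theory and Simultaneous Inference across Frequencies and Quantile Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantile coherency is used mainly to measure dependence between extremes, but its asymptotic theory requires quantile levels that stay away from 0 and 1. We develop the theory for all levels down to a logarithmic multiple of $1/n$, for exponentially mixing processes of growing dimension and without regular variation. The behaviour of the rank-based estimator changes at the tail probabilities $b$, $\sqrt{b/n}$ and $1/n$, where $b$ is the bandwidth, and each threshold is sharp up to logarithms. Below the first threshold the variance acquires a second term, and the coverage of intervals that omit it can tend to zero. We construct confidence bands with asymptotically exact simultaneous coverage over frequencies, quantile levels and pairs of series. We also show that the estimator attains the minimax rate in the tails, up to logarithms.

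## 1. Dependence between extremes, frequency by frequency

An investor needs to know whether two markets crash together, and over which horizon. Baruník and Kley (2019) proposed quantile coherency to answer such questions. They argued that it suits extremes, because the standardisation keeps it informative as the quantile levels approach 0 or 1. Their limit theorem, however, concerns one frequency and levels in a fixed interval $[\varepsilon,1-\varepsilon]$. Applied work inspects whole curves at levels such as 0.05 or 0.01, often for many pairs of assets.

A simple example shows that the gap matters. Take independent vectors with the Clayton copula of parameter 4, which appears in their modelling exercise. Take the sample size $n=23385$ of their application, the Epanechnikov kernel and $b=0.5n^{-1/4}$. According to the limit formula in Section 5, a nominal 95% interval based on the fixed-level variance has coverage of about 81% at level 0.05 and 54% at level 0.01.

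In this paper we analyse the estimator at tail probabilities $p$ that may depend on $n$ in any way. Up to logarithmic factors, the picture is as follows.

| Tail probability | Behaviour |
|---|---|
| $p\gg b$ | The estimator is normal with the fixed-level variance. |
| $\sqrt{b/n}\ll p\lesssim b$ | It is normal for all processes with smooth copulas. The variance has a second term, which can be of order $1/(np)$. |
| $1/n\ll p\ll\sqrt{b/n}$ | It stays normal if the second term has that order. The approximation fails for independent series. |
| $p\lesssim 1/n$ | No estimator is uniformly consistent. |

The researcher does not have to know which regime applies. Our confidence band is computed by applying the original estimator to blocks of the sample, and it is valid in the first three regimes at once.

Section 2 defines the estimator and the band. Section 3 discusses the variance and related work. Section 4 contains the main results, and Section 5 shows that they are sharp. Section 6 concludes. Proofs are in Section S.

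## 2. Quantile coherency, its estimator and a confidence band

Let $(\mathbf X_t)_{t\in\mathbb Z}$ be a strictly stationary $d$-variate process with continuous marginal distribution functions $F_j$, observed on $B_0=\{0,\dots,n-1\}$. Put $U_{t,j}=F_j(X_{t,j})$ and $\ell=\log(nd)$. The quantile cross-spectral density is
$$\mathfrak f^{j_1,j_2}(\omega;\tau_1,\tau_2)=\frac1{2\pi}\sum_{h\in\mathbb Z}\operatorname{Cov}\big(I\{U_{h,j_1}\le\tau_1\},I\{U_{0,j_2}\le\tau_2\}\big)e^{-\mathrm ih\omega}.$$
For a kernel $W$ and a bandwidth $b\in(0,1]$, let $W_b(x)=\sum_h b^{-1}W((x+2\pi h)/b)$. Let $R_{t,j}$ be the maximum rank of $X_{t,j}$, and put $\lambda_s=2\pi s/n$. The smoothed rank-based periodogram is
$$\hat G^{j_1,j_2}(\omega;\tau_1,\tau_2)=\frac1{n^2}\sum_{s=1}^{n-1}W_b(\omega-\lambda_s)\,d^{j_1}(\lambda_s;\tau_1)\,d^{j_2}(-\lambda_s;\tau_2),$$
where $d^j(\lambda;\tau)=\sum_{t\in B_0}I\{R_{t,j}\le n\tau\}e^{-\mathrm i\lambda t}$. It is centred approximately at $\mathfrak f_b(\omega)=\int_{-\pi}^{\pi}W_b(\omega-\lambda)\mathfrak f(\lambda)\,d\lambda$. Quantile coherency is
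$$\mathfrak R=\frac{\mathfrak f^{j_1,j_2}(\omega;\tau_1,\tau_2)}{\{\mathfrak f^{j_1,j_1}(\omega;\tau_1,\tau_1)\,\mathfrak f^{j_2,j_2}(\omega;\tau_2,\tau_2)\}^{1/2}}.$$
Replacing $\mathfrak f$ by $\mathfrak f_b$ gives $\mathfrak R_b$. Replacing it by $\hat G$ gives the estimator $\hat{\mathfrak R}$ of Baruník and Kley (2019), which we set to zero if a factor under the root is not positive.

We collect the arguments in an index $\theta=(j_1,j_2,\omega,\tau_1,\tau_2,z)$, where $z\in\{1,-\mathrm i\}$ selects the real or the imaginary part. Write
$$r_\theta=\Re(z\mathfrak R_b),\qquad \hat r_\theta=\Re(z\hat{\mathfrak R}),\qquad p_i=\tau_i(1-\tau_i),\qquad p=p_1\wedge p_2,\qquad \epsilon_\theta^2=\frac1{nb}+\frac1{np}.$$
The subscript $\theta$ is often dropped.

To build a band over a finite set $\Theta$ of indices, form $K$ consecutive blocks $B_1,\dots,B_K$ of length $m=\lfloor n/K\rfloor$. Let $\hat r^{(k)}_\theta$ be the estimator computed from $B_k$ alone, with its own ranks and the same bandwidth. Let $\bar r_\theta$ be the average of these $K$ values. Define
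$$\hat s_\theta^2=\frac1{K^2}\sum_{k=1}^K(\hat r_\theta^{(k)}-\bar r_\theta)^2+\phi_\theta^2,\qquad 
T^*=\max_{\theta\in\Theta}\frac{\big|\sum_k\xi_k(\hat r_\theta^{(k)}-\bar r_\theta)\big|}{K\hat s_\theta}.$$
Here the $\xi_k$ are independent standard normal multipliers, and $\phi_\theta$ is a deterministic floor specified in Section 4. Let $\hat c$ be $\ell^{-2}$ plus the $(1-\alpha)$-quantile of $T^*$ given the data. The band is
$$\hat r_\theta\pm\hat c\,\hat s_\theta,\qquad\theta\in\Theta.\tag{2.1}$$

## 3. Discussion of the variance and of related work

We first introduce the statistic that approximates the estimation error. Put
$$w(x)=\int W(y)e^{\mathrm ixy}\,dy,\qquad a_h=w(bh)e^{-\mathrm ih\omega}.$$
For a time interval $B$ and levels $u=(u_1,u_2)$, let
$$Y^i_t=I\{U_{t,j_i}\le u_i\}-u_i,\qquad Q_{ik}=\frac1{2\pi}\sum_{s,t\in B}a_{s-t}Y_s^iY_t^k,\qquad Q^\circ_{ik}=Q_{ik}-\mathbb EQ_{ik}.$$
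With $f_{ii}=\mathfrak f_b^{j_i,j_i}(\omega;\tau_i,\tau_i)$, define
$$S_\theta(B;u)=\frac{\Re(zQ^\circ_{12})}{\sqrt{f_{11}f_{22}}}-\frac{r_\theta}2\Big(\frac{Q^\circ_{11}}{f_{11}}+\frac{Q^\circ_{22}}{f_{22}}\Big)-\sum_{i=1}^2\beta_i\sum_{t\in B}Y_t^i.\tag{3.1}$$
The coefficients do not depend on $u$. For smooth copulas, $\beta$ will be the gradient of $r_\theta$ with respect to $\tau=(\tau_1,\tau_2)$, and the last term then accounts for the use of ranks. We write $S_\theta(B)=S_\theta(B;\tau)$ and
$$\sigma_\theta^2=n^{-2}\operatorname{Var}S_\theta(B_0).$$

Two quantities make up $\sigma_\theta^2$. The first is the variance given by the fixed-level theory,
$$v_\theta=\frac{\pi\int W^2}{nb}\,(1-|\mathfrak R_b|^2)(1-r_\theta^2).$$
The second is the *cluster variance* $\kappa_\theta\ge0$. It is defined like $\sigma_\theta^2$, but with $a_h$ set to zero for $|h|>\ell^2$. The first reflects the roughly $nb$ periodogram ordinates being averaged. The second reflects that only about $np$ exceedances are observed, and that they group into clusters at random. Smoothing over frequencies does not reduce it.

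Quantile spectra go back to Li (2008), Hagemann (2013) and Dette et al. (2015). The functional limit theorem of Kley et al. (2016) covers the closed unit square, but the statistic is not standardised and its limit vanishes on the boundary. Goto et al. (2022) obtain uniformity in frequency by integrating the spectrum, at levels bounded away from 0 and 1. Fourth-order cumulants and a rank effect enter their limit, as they enter $\kappa_\theta$.

For extreme events, Davis and Mikosch (2009) and Mikosch and Zhao (2014) prove consistency of spectral estimators under regular variation, and Mikosch and Zhao (2015) treat the integrated periodogram. The closest result to ours is the central limit theorem of Zhang and Xu (2024) for the tail spectral density of a single series. Zhang (2022) found a phase transition between short and long lags for sample tail autocorrelations, a time-domain counterpart of the split into $\kappa_\theta$ and $v_\theta$. Outside spectral analysis, Lalancette et al. (2021) treat rank estimators under both tail dependence and tail independence. Bücher et al. (2026) give linearisations and a bootstrap for empirical tail dependence functions in high dimensions.

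Simultaneous inference for ordinary spectra is developed by Liu and Wu (2010), Chang et al. (2022) and Kreiss et al. (2024). These results use the normalisation $\sqrt{nb}$ and moment bounds that standardised indicators of rare events do not satisfy. To our knowledge, neither a limit theory for rank-based coherency in the tails nor a band that extends into the tails has been available.

Our proofs rest on two observations. First, $S_\theta(B)$ is additive in $B$ up to a second-order error. This gives a Gaussian approximation at its own variance, whatever the order of that variance. Almost additivity is used in a similar spirit for random walks on groups by Mathieu and Sisto (2020). Second, a variance is a nonnegative smooth function of the levels. If it is small at $\tau$, the increments of $S_\theta$ near $\tau$ must be small too. This improves the usual Bahadur–Kiefer remainder exactly where an improvement is needed. The use of block estimates follows Carlstein (1986), and the multiplier calibration follows Chernozhukov et al. (2013).

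## 4. Asymptotic properties of the estimator and the band

The process, its dimension, the bandwidth and the indices may all depend on $n$. Only $W$ and the constants in the conditions below are fixed. All limit statements are therefore uniform over the processes satisfying these conditions.

**Assumption 1.** The process is strictly stationary with continuous margins. Its strong mixing coefficients satisfy $\alpha(h)\le K_0\rho^h$ for some $K_0<\infty$ and $\rho\in(0,1)$.

**Assumption 2.** The kernel $W$ is real, even, of bounded variation and supported in $[-\pi,\pi]$, with $\int W=1$.

These are the assumptions of Baruník and Kley (2019). The sharper statements use the following condition, with $k=2$ or $k=4$.

**Condition (S$k$).** Every copula $C$ of at most $k$ variables $X_{t,j}$ with distinct pairs $(t,j)$ is twice continuously differentiable on the open unit cube, and
$$|\partial_\mu\partial_\nu C(u)|\le A\{u_\mu(1-u_\mu)u_\nu(1-u_\nu)\}^{-1/2}.$$

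We write (S0) when no smoothness is assumed. The three cases use the following slope, remainder and floor.

| Case | $\beta$ | Remainder $\eta_\theta$ | Floor $\phi_\theta$ |
|---|---|---|---|
| (S0) | $0$ | $(np)^{-1/2}+\epsilon^2$ | $K^2\epsilon^2+K(np)^{-1/2}$ |
| (S2) | $\nabla_\tau r_\theta$ | $\epsilon^{3/2}$ | $K^2\epsilon^2+K\epsilon^{3/2}$ |
| (S4) | $\nabla_\tau r_\theta$ | $\epsilon\sqrt\sigma+\epsilon^2$ | $K^2\epsilon^2$ |

Fix $c_0>0$, and let $c_*$ be a sufficiently large absolute constant. An index is *admissible* if
$$\epsilon_\theta\le\ell^{-c_*},\qquad f_{11}\ge c_0p_1,\qquad f_{22}\ge c_0p_2,$$
and either $j_1\ne j_2$ or $|\tau_1-\tau_2|\ge p_1\vee p_2$. Throughout, $\Theta$ is a deterministic set of at most $e^{4\ell}$ admissible indices. It may contain every admissible combination of a pair of series, a Fourier frequency and two levels in $\{1/n,\dots,(n-1)/n\}$.

We write $Z\prec x$, or $Z=O_\prec(x)$, if there is an absolute constant $c$ with the following property. For every $D$ there is a constant $C_D$ such that, for large $\ell$, the bound $|Z|\le C_D\ell^cx$ holds for all indices simultaneously with probability at least $1-e^{-D\ell}$. The notation also applies to deterministic $Z$. The exponent $c$ never depends on $c_*$.

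**Theorem 1 (uniform expansion).** *Let Assumptions 1 and 2 hold.*

*(a) We have $\hat r_\theta-r_\theta\prec\epsilon_\theta$. If $b^2\le\ell^{-c_*}$, then also $\mathfrak R_b-\mathfrak R\prec b^2$.*

*(b) In each of the three cases, $\sigma_\theta\prec\epsilon_\theta$ and*
$$\hat r_\theta-r_\theta=n^{-1}S_\theta(B_0)+O_\prec(\eta_\theta).$$

**Theorem 2 (variance and normality).** *Let Assumptions 1 and 2 hold, in any of the three cases.*

*(a) We have $\kappa_\theta\prec1/(np)$. If $\omega\in[\pi b,\pi-\pi b]$, then*
$$\sigma_\theta^2=v_\theta+\kappa_\theta+O_\prec\big(n^{-1}+(nb)^{-2}\big).$$

*(b) If $\sigma_\theta\ge\ell^{c_*/2}\epsilon_\theta^2$, then $S_\theta(B_0)/(n\sigma_\theta)\Rightarrow N(0,1)$.*

**Corollary 3.** *Let Assumptions 1 and 2 hold. Consider admissible indices with $b\le\ell^{-c_*}$, $\omega\in[\pi b,\pi-\pi b]$ and $|\mathfrak R_b|\le1-c_0$. Then*
$$\frac{\hat r_\theta-r_\theta}{\sqrt{v_\theta+\kappa_\theta}}\Rightarrow N(0,1)$$
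*in each of the following situations:*

*(i) $p\ge\ell^{c_*}b$, in which case $\kappa_\theta=o(v_\theta)$;*

*(ii) (S4) holds and $p\ge\ell^{c_*}\sqrt{b/n}$;*

*(iii) (S2) holds and $\liminf np\,\kappa_\theta>0$.*

Part (ii) makes no assumption on the strength of tail dependence. It covers tail dependence, tail independence and all intermediate cases, and $r_\theta$ need not converge.

Our main result on inference is the following.

**Theorem 4 (simultaneous band).** *Let Assumptions 1 and 2 hold, in any of the three cases. Suppose that $K\ge\ell^{3c_*}$ and that $\epsilon_\theta\le1/K$ on $\Theta$. Put $s_\theta^2=\sigma_\theta^2+\phi_\theta^2$. Then $\hat s_\theta/s_\theta-1\prec K^{-1/2}$, $\hat c=O(\sqrt\ell)$, and*
$$\liminf_{n\to\infty}\ \mathbb P\big(|\hat r_\theta-r_\theta|\le\hat c\,\hat s_\theta\ \text{ for all }\theta\in\Theta\big)\ge1-\alpha.$$
*If $\sigma_\theta\ge\phi_\theta$ for at least one $\theta\in\Theta$, the probability converges to $1-\alpha$. Both coverage statements also hold for $\Re(z\mathfrak R)$ in place of $r_\theta$, provided that $\ell^{c_*}b^2\le1\wedge\min_\Theta s_\theta$.*

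With $K=\lceil\ell^{3c_*}\rceil$, the theorem requires only that $nb$ and $np$ exceed a power of $\log(nd)$. The dimension may thus grow exponentially in a small power of $n$.

The condition for exact coverage is mild. It holds if $K^5/n\le b\le K^{-3}$ and $\Theta$ contains one index with fixed levels as in Corollary 3. Where the floor dominates, the band is wider than the standard error alone would make it. For indices as in Corollary 3 and $nb\gg K^4$, the floor is negligible for $p\gg K^2b$ under (S0), and for $p\gg K^2\sqrt{b/n}$ under (S4).

We close with comments on the conditions. The bound $f_{ii}\ge c_0p_i$ is the positivity condition of Baruník and Kley (2019), scaled by the variance of the indicator.

Condition (S$k$) is a multivariate form of the condition of Omelka et al. (2009); see also Segers (2012). It lets derivatives explode at the boundary and so permits tail dependence. By symmetry, it suffices to check that $|\partial_\nu\partial_\mu C|\le A/\{u_\nu(1-u_\nu)\}$. Two examples follow.

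- For Gaussian processes whose correlation matrices of order at most four have eigenvalues bounded away from zero, $\partial_\mu C$ is uniformly Lipschitz in the variables $\Phi^{-1}(u_\nu)$. Hence (S4) holds.
- For independent vectors with a Clayton copula of parameter $\vartheta>0$, (S4) follows by differentiating $\partial_1C=(C/u_1)^{1+\vartheta}$.

Smoothness serves only to control the ranks. If the margins are known and the indicators $I\{U_{t,j}\le\tau\}$ are used, the proof gives Theorem 1 with $\beta=0$ and $\eta_\theta=\epsilon_\theta^2$ under Assumptions 1 and 2 alone.

## 5. How far into the tails can one go?

Each of the three thresholds is already visible for independent bivariate observations with smooth copulas.

**Proposition 5.** *Let the $\mathbf X_t$ be i.i.d. and bivariate. Take $(j_1,j_2)=(1,2)$, $z=1$ and $\tau_1=\tau_2=\tau\le1/2$. In (a) and (b), let Assumption 2 hold and let $\theta$ be admissible, with $b\le\ell^{-c_*}$ and $\omega\in[\pi b,\pi-\pi b]$.*

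*(a) Let the copula be Clayton with parameter $\vartheta>0$, and put $\chi=2^{-1/\vartheta}$. If $\tau\to0$, the interval $\hat r\pm\Phi^{-1}(1-\alpha/2)\sqrt v$ has coverage*
$$2\Phi\Big(\frac{\Phi^{-1}(1-\alpha/2)}{\sqrt{1+\Gamma b/\tau}}\Big)-1+o(1),\qquad \Gamma=\frac{\chi(1-\chi)(1-\chi/2)}{(1-\chi^2)^2\,\pi\int W^2}.$$

*(b) Let the components be independent and let $n\tau$ be an integer. If $\tau=o(\sqrt{b/n})$, then $(\hat r-r)/\sqrt{v+\kappa}\to0$ in probability.*

*(c) There are absolute constants $A$ and $c_1>0$ such that, for all $n$ and $\tau$ and every estimator $\tilde r$, some law satisfying (S4) has*
$$\mathbb P\big(|\tilde r-\mathfrak R|\ge c_1\min\{1,(n\tau)^{-1/2}\}\big)\ge1/3.$$

In (a), the fixed-level interval is asymptotically valid if and only if $\tau/b\to\infty$. Its coverage tends to zero if $\tau/b\to0$. For $\vartheta=4$ and the Epanechnikov kernel, $\pi\int W^2=0.6$ and $\Gamma\approx1.51$, which gives the figures in Section 1.

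Part (b) shows that the range in Corollary 3(ii) is sharp up to logarithms. Part (c) matches Theorem 1(a). With the single bandwidth $b=n^{-1/5}$, the estimator attains the minimax rate $(n\tau)^{-1/2}$ up to logarithms, simultaneously at all admissible indices with $\tau\le n^{-1/5}$.

## 6. Conclusion

Quantile coherency can be estimated, with valid simultaneous inference, almost as far out as the sample extremes. The fixed-level standard error is reliable for every process only while the tail probability is large compared with the bandwidth. The band (2.1) includes the missing cluster variance without estimating cumulants or derivatives.

We have not optimised the powers of the logarithm. The prescriptions for $K$ and $\phi_\theta$ are asymptotic, and their calibration in finite samples remains to be studied.

## S. Proofs of the results in Sections 4 and 5

A quantity is *negligible* if it is $O(e^{-D\ell})$ for every $D$. Put $g=\lceil\ell^2\rceil$, so that $\alpha(g)$ is negligible. The linear and quadratic statistics below are bounded by $e^{C\ell}$, and the bounds we prove for them are at least $e^{-C\ell}$. Hence $\prec$ passes to moments, and covariances between statistics at time distance $g$ are negligible. The proof of Theorem 1 uses only $\ell\ge\log(nd)$. It therefore applies to a block, with $m$ in place of $n$ and the same $\ell$.

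An *indicator series* is $Y_t=I\{U_{t,j}\in J\}-|J|$ for an interval $J\subset[0,1]$. Any number $q\ge\max\{|J|(1-|J|),1/n\}$ is a *weight* for it.

A joint cumulant of at most four indicator series, at times of diameter $h$, is bounded by $C\min\{q_{\min},\rho^{h/3}\}$. The first bound follows from $\mathbb E|Y_t|\le2q$. The second follows by splitting at the largest gap and using the covariance inequality for bounded mixing variables. Summing over all times but one gives
$$\sum(1+h)^2\,|\operatorname{cum}|\prec q_{\min}.\tag{S.1}$$
Assumption 2 gives $|a_h|\le C/(1+b|h|)$, and admissibility gives $nb\ge1$. Lemmas S1–S4 are stated and proved in Section S.5.

### S.1 Proof of Theorem 1

We rescale the levels by $u_i=\tau_i+x_i\sqrt{pp_i}$ and write $|x|$ for the maximum norm. For $|x|\le1/2$ we have $p_i/2\le u_i(1-u_i)\le2p_i$. Put $\delta=(np)^{-1/2}\le\epsilon$ and
$$\mathsf f_{ik}(u)=\mathfrak f_b^{j_i,j_k}(\omega;u_i,u_k)/\sqrt{p_ip_k}.$$
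By (S.1) and bilinearity,
$$\mathsf f_{ik}(u)\prec1,\qquad \mathsf f_{ik}(u)-\mathsf f_{ik}(\tau)\prec|x|+\delta^2.\tag{S.2}$$
The coherency at levels $u$ is $r(u)=\Psi(\mathsf f(u))$, where $\Psi(\mathsf f)=\Re(z\mathsf f_{12})/\sqrt{\mathsf f_{11}\mathsf f_{22}}$. Within distance $c_0/2$ of $\mathsf f(\tau)$, the first two derivatives of $\Psi$ are $O_\prec(1)$. Since $|w(x)-1|\le Cx^2$, (S.1) gives the bias bound in (a).

**Step 1: smoothness of $r$.** Assume (S2). Each covariance $\operatorname{Cov}(Y_h^i,Y_0^k)/\sqrt{p_ip_k}$ has bounded first and second derivatives in $x$ on $|x|\le1/2$. For the first derivatives this uses that partial derivatives of copulas lie in $[0,1]$. If $j_1=j_2$, admissibility keeps $u_1$ and $u_2$ in the same order, so the term $u_1\wedge u_2$ at lag zero is smooth.

The covariance is also bounded by $Cn\rho^{|h|}$. For $|h|>g$, Landau's interpolation inequality therefore bounds its gradient by $C(n\rho^{|h|})^{1/2}$. Thus $\mathsf f_{ik}$ is a function whose first two derivatives are $O_\prec(1)$, plus a $C^1$ function with negligible value and gradient. Hence $\beta=\nabla_\tau r$ exists, and for $|x|\prec\delta$,
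$$\beta_i\prec(pp_i)^{-1/2},\qquad r(u)-r(\tau)-\beta'(u-\tau)\prec\delta^2.\tag{S.3}$$
Under (S0) we have $\beta=0$, and (S.2) gives (S.3) with $\delta$ in place of $\delta^2$. In all cases, Lemma S2 and (S.1) give $\sigma\prec\epsilon$.

**Step 2: ranks and linearisation.** Let $\hat u_i$ be the largest $U_{t,j_i}$ of rank at most $n\tau_i$, or zero if there is none. Almost surely,
$$I\{R_{t,j_i}\le n\tau_i\}=I\{U_{t,j_i}\le\hat u_i\}.$$
By Lemma S3(a), ties have multiplicity $O_\prec(1)$, so these indicators sum to $n\tau_i+O_\prec(1)$. Therefore
$$\hat u_i-\tau_i=-\frac1n\sum_{t\in B_0}Y_t^i(\hat u)+O_\prec(1/n).\tag{S.4}$$
By Lemma S3(a) again, $\hat u_i-\tau_i\prec\{(p_i+|\hat u_i-\tau_i|)/n\}^{1/2}$. Solving this inequality gives $\hat u_i-\tau_i\prec\sqrt{p_i/n}$, that is, $|\hat x|\prec\delta$.

For weights $2p_i$ and $2p_k$, the quantity $\Delta$ of Lemma S3 satisfies
$$\Delta/\sqrt{p_ip_k}\le Cn\epsilon^2.\tag{S.5}$$
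Parts (d) and (e) of that lemma yield
$$\frac{\hat G^{j_i,j_k}(\omega;\tau_i,\tau_k)}{\sqrt{p_ip_k}}=\mathsf f_{ik}(\hat u)+\frac{Q^\circ_{ik}(B_0;\hat u)}{n\sqrt{p_ip_k}}+O_\prec(\epsilon^2),$$
where the middle term is $O_\prec(\epsilon)$. With (S.2), this proves (a).

Now expand $\Psi$ around $\mathsf f(\hat u)$. Replace its derivative there by the derivative at $\mathsf f(\tau)$, at a cost of $O_\prec(\delta\epsilon)$. Using (S.4), we obtain
$$\hat r-r=\frac{S(B_0;\hat u)}n+\big[r(\hat u)-r(\tau)-\beta'(\hat u-\tau)\big]+O_\prec(\epsilon^2).$$
Step 1 controls the bracket. It remains to bound $H(B;u)=S(B;u)-S(B;\tau)$ at $B=B_0$ and $u=\hat u$.

**Step 3: cases (S0) and (S2).** Put $x_0=|\hat x|\vee\delta$. Up to sign, $Y^i(\hat u)-Y^i(\tau)$ is an indicator series of weight $x_0p_i$. Bilinearity and Lemma S3(a) and (e) give
$$H(B_0;\hat u)/n\prec\epsilon\sqrt{x_0}\prec\epsilon\sqrt\delta.$$
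Since $\epsilon\sqrt\delta\le\min\{\delta+\epsilon^2,\epsilon^{3/2}\}$, both cases follow.

**Step 4: case (S4).** Fix $x$ with $0<|x|\le1/2$. Let $u(y)$ be the levels with rescaled coordinates $yx/|x|$, and put
$$V(y)=n^{-2}\operatorname{Var}S(B_0;u(y)),\qquad \psi(y)=n^{-2}\operatorname{Var}H(B_0;u(y)).$$
We claim that, up to uniformly negligible errors, $V$ on $[-1/2,1/2]$ and $\psi$ on $[0,1/2]$ are $C^2$ functions with second derivatives $O_\prec(\epsilon^2)$.

To see this, expand both variances into single cumulants of order two, three or four, and products of two covariances. Discard every term containing a cumulant or covariance of diameter greater than $g$. The discarded total is negligible.

Each remaining cumulant is a polynomial in copulas of at most four distinct variables. If a variable occurs repeatedly, its argument is the smallest of the levels at which it occurs. On the stated ranges of $y$, the order of these levels does not change. Each argument is thus affine in $y$, with slope at most $\sqrt{pp_i}$ in absolute value for the corresponding $i$. By (S4), each copula has first derivative $O(\sqrt p)$ and second derivative $O(p)$ in $y$. So each cumulant has second derivative $O(p)$.

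There are $O_\prec(n)$ single cumulants, each with coefficient $O_\prec(n^{-2}p^{-2})$. They contribute $O_\prec(1/(np))$ to the second derivative.

In the product terms, the coefficients in (3.1) normalise each covariance by $\sqrt{p_ip_k}$, up to factors $O_\prec(1)$. As in Step 1, a normalised covariance is bounded together with its first two derivatives. These terms contribute $O_\prec(n^{-1}\sum_h|a_h|^2)=O_\prec(1/(nb))$. This proves the claim.

Choose $\Lambda\prec\epsilon$ such that $\Lambda\ge2\sigma\vee\epsilon$ and $\Lambda^2$ bounds both second derivatives. Let $0<y\le h\le1/2$. Using $V\ge0$ and $\psi(0)=0$, and omitting negligible errors,
$$\begin{aligned}
V(h)&\le V(h)+V(-h)\le2\sigma^2+\Lambda^2h^2,\\
\psi(h)&\le2V(h)+2\sigma^2\le6\sigma^2+2\Lambda^2h^2,\\
\psi(y)&\le(y/h)\psi(h)+\Lambda^2yh/2.
\end{aligned}$$
The choice $h=\max\{y,\sigma/\Lambda\}$ gives
$$\psi(y)\le9\sigma\Lambda y+3\Lambda^2y^2.$$

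By Lemma S3(b) and (S.5), both $S(\cdot\,;u)$ and $H(\cdot\,;u)$ satisfy the hypotheses of Lemma S1(b), with $n\epsilon^2$ in the role of $\Delta$. Hence
$$H(B_0;u)/n\prec\sqrt{\sigma\epsilon|x|}+\epsilon|x|+\epsilon^2$$
simultaneously for all $u\in(\mathbb Z/n)^2$ with $|x|\le1/2$. By Lemma S3(a) and (c), rounding $\hat u$ to this grid changes $H/n$ by $O_\prec(\epsilon^2)$. Since $|\hat x|\prec\epsilon$, we conclude that $H(B_0;\hat u)/n\prec\epsilon\sqrt\sigma+\epsilon^2$. ∎

### S.2 Proof of Theorem 2 and Corollary 3

**Part (a).** Split $\sigma^2$ and $\kappa$ into single cumulants and products of covariances, as in Step 4. Their single-cumulant parts differ negligibly, and both are $O_\prec(1/(np))$ by (S.1). The product part of $\kappa$ is $O_\prec(1/n)$, since only $O(\ell^2)$ lags occur. This proves the bound on $\kappa$.

Lemma S2 gives the product part of $\sigma^2$, up to the stated error. For the calculation, put
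$$L_1=\frac{\Re(zQ^\circ_{12})}{n\sqrt{f_{11}f_{22}}},\qquad L_2=\frac1n\Big(\frac{Q_{11}^\circ}{f_{11}}+\frac{Q^\circ_{22}}{f_{22}}\Big).$$
In units of $\pi\int W^2/(nb)$, the product parts of $\operatorname{Var}L_1$, $\operatorname{Cov}(L_1,L_2)$ and $\operatorname{Var}L_2$ are
$$1+2r^2-|\mathfrak R_b|^2,\qquad 4r,\qquad 4(1+|\mathfrak R_b|^2).$$
For $L_1-rL_2/2$ they combine to $(1-|\mathfrak R_b|^2)(1-r^2)$, as required.

**Blocking.** Let $2g\le K\le\sqrt n$, and let $s_\theta\ge\sigma_\theta\vee K^2\epsilon_\theta^2$ be deterministic. Remove the last $g$ points of $B_k$ to obtain $B_k'$, and put
$$Z_{k\theta}=\frac{S_\theta(B_k')}{ns_\theta},\qquad\Sigma=\sum_k\operatorname{Cov}(Z_k).$$
At most $K(g+1)$ time points are omitted. Almost additivity therefore gives
$$\frac{S_\theta(B_0)}{ns_\theta}=\sum_kZ_{k\theta}+O_\prec(1/K).\tag{S.6}$$
Covariances between different $Z_k$ are negligible. Taking second moments in (S.6), and then applying Lemma S1(b), we get
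$$\Sigma_{\theta\theta}=\sigma_\theta^2/s_\theta^2+O_\prec(1/K),\qquad Z_{k\theta}\prec K^{-1/2},\qquad\sum_kZ_{k\theta}\prec1.\tag{S.7}$$

**Part (b).** Take $\Theta=\{\theta\}$, $s_\theta=\sigma_\theta$ and $K=\lfloor\ell^{c_*/4}\rfloor$. The claim follows from (S.6), (S.7) and Lemma S4(a).

**Corollary 3.** Here $v\asymp1/(nb)$, so part (a) gives $\sigma^2\sim v+\kappa$. In situations (i) and (iii), $\sigma/\epsilon$ is bounded away from zero. In situation (ii), $\epsilon^2\le2\ell^{-c_*}(nb)^{-1/2}$. So in each situation $\epsilon^2/\sigma=O(\ell^{-c_*})$, and the table gives $\eta/\sigma=O(\ell^{-c_*/2})$. Now apply Theorem 1(b) and part (b). In (i), also $\kappa/v\prec b/p\le\ell^{-c_*}$. ∎

### S.3 Proof of Theorem 4

We use the blocking above with $s_\theta^2=\sigma_\theta^2+\phi_\theta^2$. Note that $\epsilon\le1/K$ implies $K\le\sqrt n$.

Let $\epsilon_m$, $\sigma_m$ and $\eta_m$ be the quantities of Theorem 1 for sample size $m$. Then $\epsilon_m\le\sqrt{2K}\,\epsilon\le\ell^{-c_*}$, so $\Theta$ is admissible for each block. The coefficients in (3.1) do not depend on the sample size, and (S.7) gives $\sigma_m\prec\sqrt K\,s$. The choice of floor now yields, in each case,
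$$\eta\prec s/K,\qquad\eta_m\prec K^{-1/4}s.$$
Under (S4), for instance, $\epsilon\le\sqrt s/K$, and so $\epsilon_m\sqrt{\sigma_m}\prec K^{3/4}\epsilon\sqrt s\le K^{-1/4}s$.

Apply Theorem 1 to the full sample and to each block. Since $n/(Km)=1+O(1/K)$, (S.6) and (S.7) give
$$\frac{\hat r_\theta-r_\theta}{s_\theta}=\sum_kZ_{k\theta}+O_\prec(1/K),\qquad 
\frac{\hat r^{(k)}_\theta-\bar r_\theta}{Ks_\theta}=Z_{k\theta}+O_\prec(1/K).$$
The centred products $Z_{k\theta}Z_{k\theta'}-\mathbb EZ_{k\theta}Z_{k\theta'}$ are $O_\prec(1/K)$ and have negligible covariances across $k$. Lemma S1(a), with blocks as time units, gives
$$\sum_kZ_{k\theta}Z_{k\theta'}=\Sigma_{\theta\theta'}+O_\prec(K^{-1/2}).$$
It follows that $\hat s_\theta/s_\theta-1\prec K^{-1/2}$. It also follows that the conditional covariance matrix of the Gaussian vector in $T^*$ is $\Sigma+O_\prec(K^{-1/2})$, entrywise. Its variances are at most one by construction, so $\hat c=O(\sqrt\ell)$.

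Put $T=\max_\Theta|\hat r_\theta-r_\theta|/\hat s_\theta$. Let $F$ be the distribution function of $\max_\Theta|G_\theta|$ for $G\sim N(0,\Sigma)$, and put $\zeta=K^{-1/4}$. Lemma S4(a), applied to $(Z_k,-Z_k)$, gives for large $n$ and all $x$
$$F(x-2\ell^{-3})-\zeta\le\mathbb P(T\le x)\le F(x+2\ell^{-3})+\zeta.\tag{S.8}$$
By Lemma S4(b), the conditional distribution function of $T^*$ satisfies the same bounds with probability tending to one. On that event, with $c_\pm=F^{-1}(1-\alpha\pm2\zeta)$,
$$c_-+\ell^{-2}-2\ell^{-3}\le\hat c\le c_++\ell^{-2}+2\ell^{-3}.$$
Consequently
$$1-\alpha-o(1)\le\mathbb P(T\le\hat c)\le F(c_++2\ell^{-2})+o(1).$$
If $\sigma_\theta\ge\phi_\theta$ for some $\theta$, then $\Sigma_{\theta\theta}\ge1/4$ for large $n$. Lemma S4(c) then bounds the right-hand side by $1-\alpha+o(1)$.

Under the bias condition, replacing $\mathfrak R_b$ by $\mathfrak R$ changes $T$ by $O_\prec(\ell^{-c_*})$. So (S.8) remains valid. ∎

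### S.4 Proof of Proposition 5

**(a)** Here $r=(C(\tau,\tau)-\tau^2)/p\to\chi$ and $\partial_iC(\tau,\tau)\to\chi/2$. Hence
$$p\beta_i=\partial_iC(\tau,\tau)-\tau-r(1-2\tau)/2\to0.$$
The terms of (3.1) that involve a single time $t$ sum to $p^{-1}\sum_tN_t$, where
$$N_t=Y_t^1Y_t^2-\tfrac r2\{(Y_t^1)^2+(Y_t^2)^2\}-p\beta_1Y^1_t-p\beta_2Y^2_t.$$
The variable $N_t$ equals $1-\chi+o(1)$ with probability $\sim\chi\tau$, and $-\chi/2+o(1)$ with probability $\sim2(1-\chi)\tau$. Otherwise it is $O(\tau)$. Thus
$$\operatorname{Var}N_t\sim\tau\chi(1-\chi)(1-\chi/2).$$
The terms with $s\ne t$ are uncorrelated with the $N_t$, and add a nonnegative amount $O_\prec(1/n)$ to $\kappa$. So Corollary 3(iii) applies, with $v+\kappa\sim v(1+\Gamma b/\tau)$.

**(b)** Put $k=n\tau$ and $\mu=k^2/(nb)\to0$. The times with rank at most $k$ form two independent uniform $k$-subsets $A_1,A_2$ of $B_0$. We have
$$M:=2\pi n\hat G^{1,2}=\sum_{s\in A_1,\,t\in A_2}c_{s-t},\qquad c_h=\frac{2\pi}n\sum_{s=1}^{n-1}W_b(\omega-\lambda_s)e^{-\mathrm ih\lambda_s}.$$
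The sequence $c_h$ is $n$-periodic and sums to zero over a period. Summation by parts gives $|c_h|\le C/(1+b|h|)$ for $|h|\le n/2$.

Let $x=\mu^{-1/3}$. With probability at least $1-3\mu x$, no pair $(s,t)$ has circular distance at most $x/b$. We may then replace $c$ by the sequence $c'$ with these lags removed.

Write $I_{A_i}=\tau+y^i$. Since $\sum_ty_t^i=0$, the truncated sum equals
$$\frac{k^2}n\sum_{h\bmod n}c'_h+\sum_{s,t}c'_{s-t}y^1_sy^2_t.$$
The first term is $O(\mu x)$. The covariance matrix of $y^i$ has norm at most $2\tau$, so the second term has mean square at most $4\tau^2n\sum_h|c'_h|^2=O(\mu/x)$. Hence $M=O_P(\mu^{2/3})=o_P(\sqrt\mu)$.

By Step 2 of Section S.1, $2\pi\hat G^{j,j}/p\to1$ in probability. Therefore $\hat r=o_P(\sqrt\mu/k)=o_P((nb)^{-1/2})$, while $r=0$ and $v\asymp1/(nb)$.

**(c)** Let $C$ be the Clayton copula with $\vartheta=1$. Its density $2u_1u_2/(u_1+u_2-u_1u_2)^3$ is at least a constant times $1/\tau$ on $[\tau/2,3\tau/2]^2$. Fix a smooth function $\varphi$ supported in $[1/2,3/2]$ with $\varphi(1)=1$, and put
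$$C_a(u)=C(u)+a\tau\varphi(u_1/\tau)\varphi(u_2/\tau).$$
For $a\ge0$ below an absolute constant, $C_a$ is a copula, and (S4) holds with an absolute $A$. Its $\chi^2$-divergence from $C$ is $O(a^2\tau)$. The two coherencies differ by $a\tau/p\ge a$.

Take $a$ to be a small multiple of $\min\{1,(n\tau)^{-1/2}\}$. The laws of the two samples are then within total variation distance $1/4$, and Le Cam's two-point argument completes the proof. ∎

### S.5 Auxiliary lemmas

**Lemma S1 (almost additive functionals).** *Consider at most $e^{C\ell}$ real functionals $T(B)$ of time intervals $B\subset B_0$. Let $T(B)$ be measurable with respect to $\sigma(\mathbf X_t:t\in B)$ and bounded by $e^{C\ell}$, with $T(\emptyset)=0$. Suppose that, for a deterministic $\Delta\ge e^{-C\ell}$ and all adjacent $B,B'$,*
$$T(\{t\})\prec\Delta,\qquad T(B\cup B')-T(B)-T(B')\prec\Delta.$$

*(a) Then $T(B)\prec\Delta+\max_{B'\subset B}\|T(B')\|_2$.*

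*(b) If $T(B)$ is centred and its law is invariant under shifts of $B$, then $T(B)\prec\Delta+\|T(B)\|_2$.*

For arbitrary indicator series, we define $Q$, $Q^\circ$, $\hat G$ and $\mathfrak f_b$ by the same formulas as before.

**Lemma S2.** *Take four indicator series with weights $q_1,\dots,q_4$, and put $\bar q=(q_1q_2q_3q_4)^{1/2}$. On $B_0$, the covariance $\mathbb E[Q^\circ_{12}\overline{Q^\circ_{34}}]$ is the sum of a fourth-cumulant part $O_\prec(nq_{\min})$ and a product part $\Pi\prec n\bar q/b$. If $\omega\in[\pi b,\pi-\pi b]$, then*
$$\Pi=\frac{2\pi n}b\Big(\int W^2\Big)\,\mathfrak f_b^{13}(\omega)\,\overline{\mathfrak f_b^{24}(\omega)}+O_\prec\big((n+b^{-2})\bar q\big).$$

**Lemma S3.** *Let $Y,Y'$ be indicator series with weights $q,q'$, and put*
$$\Delta=(1+\sqrt{q/b})(1+\sqrt{q'/b}).$$
*The following bounds hold simultaneously for all such series, all time intervals in $B_0$, all $\lambda$, and all frequencies $\omega$ occurring in $\Theta$.*

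*(a) $\sum_{t\in B}Y_te^{-\mathrm i\lambda t}\prec1+\sqrt{|B|q}$.*

*(b) $Q(B\cup B')-Q(B)-Q(B')\prec\Delta$ for adjacent $B,B'$, and likewise for $Q^\circ$.*

*(c) If one of the two level intervals has length at most $1/n$, then $Q^\circ(B_0)\prec\Delta$.*

*(d) $n\hat G=n\mathfrak f_b+Q^\circ(B_0)+O_\prec(\Delta)$.*

*(e) $Q^\circ(B_0)\prec\{n(qq'/b+q\wedge q')\}^{1/2}$.*

**Lemma S4.** *Let $G$ be a centred Gaussian vector of dimension $N\le2e^{4\ell}$ with covariance matrix $\Sigma$.*

*(a) Let $Z_1,\dots,Z_K$ be centred vectors that depend on successive time intervals in $B_0$ at distance at least $g$. Suppose that their entries are $O_\prec(K^{-1/2})$ and bounded by $e^{C\ell}$, and that $\Sigma=\sum_k\operatorname{Cov}(Z_k)$. Then, uniformly in $x$,*
$$\mathbb P\Big(\max_\theta\sum_kZ_{k\theta}\le x\Big)\le\mathbb P\big(\max_\theta G_\theta\le x+\ell^{-3}\big)+O_\prec(K^{-1/2}),$$
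*and the same holds with the two vectors interchanged.*

*(b) The same inequalities hold between $G$ and $G'\sim N(0,\Sigma')$, with error $O_\prec(\max_{\theta,\theta'}|\Sigma_{\theta\theta'}-\Sigma'_{\theta\theta'}|)$.*

*(c) If $\max_\theta\Sigma_{\theta\theta}\ge1/4$, then $\sup_x\mathbb P(x<\max_\theta|G_\theta|\le x+3\ell^{-2})=O(\ell^{-1/2})$.*

**Proof of Lemma S1.** We adapt the stopping arguments of Ottaviani and Hoffmann-Jørgensen. Let $\mathcal E$ be the event on which the hypotheses hold with $\Delta'=C_D\ell^c\Delta$. Put $\gamma=\mathbb P(\mathcal E^c)+n\alpha(g)$, which is at most $1/8$ for large $\ell$. Write
$$B=(0,m],\qquad T_t=T((0,t]),\qquad M=\max_{t\le m}|T_t|,\qquad \nu=\max_{B'\subset B}\|T(B')\|_2.$$
On $\mathcal E$, for $s\le t$,
$$|T_t-T_{t-1}|\le2\Delta',\qquad|T_t-T_s-T((s+g,t])|\le4g\Delta',\tag{S.9}$$
where $(s+g,t]$ is empty if $t\le s+g$.

Put $y=4\nu+4g\Delta'$, and decompose $\{M>y\}$ by the first time $s$ with $|T_s|>y$. The event $|T((s+g,m])|\le2\nu$ has probability at least $3/4$. Together with $\mathcal E$ it forces $|T_m|>2\nu$. Mixing and Chebyshev's inequality give
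$$\tfrac34\mathbb P(M>y)\le\tfrac14+\gamma.$$
Hence $\mathbb P(M>y)\le1/2$, and the same holds for every subinterval of $B$.

Now decompose by the first time $s$ with $|T_s|>x$. By (S.9), on $\mathcal E$ the event $M>x+y+6g\Delta'$ requires $|T((s+g,t])|>y$ for some $t$. Therefore
$$\mathbb P(M>x+y+6g\Delta')\le\tfrac12\mathbb P(M>x)+\gamma,\qquad x\ge0.$$
Iterating $g$ times and taking a union bound proves (a).

For (b), every subinterval can be shifted to an initial one $(0,s]$. The covariance of $T_s$ and $T((s+g,m])$ is negligible. So (S.9) gives $\|T_s\|_2\le\|T_m\|_2+O_\prec(\Delta)$. ∎

**Proof of Lemma S2.** The fourth-cumulant part is bounded by (S.1). Write $\gamma^{ik}_h$ for the cross-covariances. Then
$$4\pi^2\Pi=\sum_{s,t,s',t'}a_{s-t}\overline{a_{s'-t'}}\,\big(\gamma^{13}_{s-s'}\gamma^{24}_{t-t'}+\gamma^{14}_{s-t'}\gamma^{23}_{t-s'}\big).$$
The Cauchy–Schwarz inequality, $\sum_h|a_h|^2\le C/b$ and (S.1) give $\Pi\prec n\bar q/b$.

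In either pairing, fix the two covariance lags $x,y$ and $h=s-t$. This determines $h'=s'-t'$. The number of corresponding quadruples differs from $n$ by at most $\min(n,|h|,|h'|)+|x|+|y|$. Since
$$\sum_h|a_h|^2\min(n,|h|)\prec b^{-2},$$
replacing that number by $n$ costs $O_\prec(b^{-2}\bar q)$.

By Parseval's identity, the first pairing then contributes
$$2\pi n\int_{-\pi}^\pi W_b(\omega-\lambda)^2\,\mathfrak f^{13}(\lambda)\overline{\mathfrak f^{24}(\lambda)}\,d\lambda$$
to $\Pi$. On the support of the integrand, $\mathfrak f^{ik}(\lambda)-\mathfrak f_b^{ik}(\omega)\prec b\sqrt{q_iq_k}$. The second pairing has the factor $W_b(\omega-\lambda)W_b(\omega+\lambda)$ in place of the square. That factor vanishes almost everywhere. ∎

**Proof of Lemma S3.** (a) Apply Lemma S1(a) and (S.1) to real and imaginary parts, for level intervals with endpoints in $\mathbb Z/n$ and for $\lambda\in2\pi\mathbb Z/n^2$. In particular, each cell of length $1/n$ contains $O_\prec(1)$ observations. Rounding extends the bound to all intervals and frequencies.

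(b) We prove a deterministic statement. Let $y$ and $y'$ be real arrays on disjoint intervals of length at most $n$, at distance $L\ge1$. Suppose that they satisfy the bound in (a) with constant one, on all subintervals, with weights $q$ and $q'$. Then
$$\Big|\sum_{s,t}a_{s-t}y_sy'_t\Big|\le C\Delta\min\{1+\log n,\ n/L\}.\tag{S.10}$$
By symmetry assume $s>t$. For $x>0$, integration by parts gives
$$w(x)=e^{-x}\int e^{\mathrm ix\xi}W(\xi)\,d\xi+\mathrm i\int_0^1e^{-vx}\,dv\int e^{\mathrm ix\xi}\,dW(\xi).$$
Thus, for $h>0$, $a_h$ is a mixture of the functions $e^{-vbh}e^{-\mathrm i\lambda h}$. The total variation of the mixing measure has $v$-marginal at most $C$ times the sum of a unit mass at 1 and Lebesgue measure on $[0,1]$.

For each such function the double sum factorises. With $s_0,t_0$ the nearest endpoints of the two intervals,
$$e^{-vb(s-t)}=e^{-vbL}\,e^{-vb(s-s_0)}\,e^{-vb(t_0-t)}.$$
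A sum with weights $e^{-vb(s-s_0)}$ is an average of unweighted sums over initial segments, whose mean length is at most $\min\{n,2/(vb)\}$. By Jensen's inequality it is bounded by
$$(1+\sqrt{q/b})\min\{nb,2/v\}^{1/2}.$$
The sum over $t$ is treated in the same way. Hence the left-hand side of (S.10) is at most
$$C\Delta\Big(e^{-bL}+\int_0^1e^{-vbL}\min\{nb,2/v\}\,dv\Big).$$
This proves (S.10), and (b) follows from (a).

(c) Suppose that $Y$ has the short level interval. Then $\sum_s|Y_s|\prec1$. Apply (S.10) with $y$ a single unit entry, on each side of $s$. This gives $\sum_ta_{s-t}Y'_t\prec1+\sqrt{q'/b}$. Hence $Q(B_0)$ and its mean are $O_\prec(\Delta)$.

(d) Put $\mathcal I(\lambda)=\sum_{s,t}Y_sY'_te^{-\mathrm i\lambda(s-t)}$. By (a), $\sup|\mathcal I|\prec nb\Delta$. We have
$$n\hat G=\frac1n\sum_{s=1}^{n-1}W_b(\omega-\lambda_s)\mathcal I(\lambda_s),\qquad Q(B_0)=\frac1{2\pi}\int_{-\pi}^{\pi} W_b(\omega-\lambda)\mathcal I(\lambda)\,d\lambda.$$
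Add the term $s=0$ to the sum. In both expressions, replace $W_b$ by its moving average over a window of length $2\pi/n$. The supremum and the variation of $W_b$ are $O(1/b)$, so these changes cost $O_\prec(\Delta)$.

The new lag weights are $\tilde a_h=a_h\sin(\pi h/n)/(\pi h/n)$, and $|\tilde a_h|\le Cn/(bh^2)$. By Poisson summation, the difference between the modified expressions is
$$\frac1{2\pi}\sum_{k\ne0}\sum_{s,t\in B_0}\tilde a_{s-t+kn}Y_sY_t'.$$
The sequence $\tilde a$ is an average of the sequences $a$ over nearby frequencies. Apply (S.10) to a copy of $Y$ shifted by $kn$. The $k$th term is then $O_\prec(\Delta/|k|)$, so the terms with $|k|\le n^2$ sum to $O_\prec(\Delta)$. The remaining terms sum to $O(1)$, by the bound on $\tilde a_h$. Finally,
$$|\mathbb EQ(B_0)-n\mathfrak f_b|\le C\sum_h|h|\,|\gamma_h|\le C.$$

(e) For level intervals with endpoints in $\mathbb Z/n$, combine (b), Lemma S1(b) and Lemma S2. Part (c) extends the bound to all intervals. Since $nq,nq',nb\ge1$, the term $\Delta$ is at most a constant times the stated bound. ∎

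**Proof of Lemma S4.** Compose the soft maximum $\varkappa^{-1}\log\sum_\theta e^{\varkappa y_\theta}$, where $\varkappa=2\ell^3\log(2N)$, with a smooth step function. As in Chernozhukov et al. (2013, Appendix A), this gives a function $\varphi$ with
$$I\{\max y\le x\}\le\varphi(y)\le I\{\max y\le x+\ell^{-3}\},$$
whose partial derivatives of each order up to three have absolute sum $O_\prec(1)$, uniformly in $y$.

(a) Replace $Z_K,\dots,Z_1$ in turn by independent Gaussian vectors $G_k$ with the same covariances. At step $k$, expand $\varphi$ to second order around $\sum_{i<k}Z_i+\sum_{i>k}G_i$. By mixing, the expected terms of order one and two agree up to a negligible error. The remainder is
$$O_\prec\big(\mathbb E\max_\theta|Z_{k\theta}|^3+\mathbb E\max_\theta|G_{k\theta}|^3\big)=O_\prec(K^{-3/2}).$$
Summing over $k$ proves (a).

(b) Gaussian interpolation gives
$$|\mathbb E\varphi(G)-\mathbb E\varphi(G')|\le\tfrac12\max_{\theta,\theta'}|\Sigma_{\theta\theta'}-\Sigma'_{\theta\theta'}|\ \sup_y\sum_{\theta,\theta'}|\partial_\theta\partial_{\theta'}\varphi(y)|.$$

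(c) We use Nazarov's inequality (Chernozhukov et al., 2017, Lemma A.1). For $N$ centred jointly Gaussian variables with standard deviations at least $\underline\sigma$, it states that their maximum falls in any interval of length $h$ with probability at most $Ch\sqrt{\log(2N)}/\underline\sigma$.

If $x\le\ell^{-1/2}$, the coordinate with variance at least $1/4$ gives the claim. Let $x>\ell^{-1/2}$. The probability that some coordinate with standard deviation below $1/(4\ell)$ exceeds $x$ in modulus is at most $2Ne^{-8\ell}$. For the other coordinates and their negatives, Nazarov's inequality gives $O(\ell^{-2}\cdot\ell^{1/2}\cdot\ell)=O(\ell^{-1/2})$. A sharper bound of this kind is due to Vijaykumar (2026). ∎

## References

Baruník, J. and T. Kley (2019). Quantile coherency: a general measure for dependence between cyclical economic variables. *Econometrics Journal* 22, 131–152.

Bücher, A., Y. Choi, K. Effertz and S. Volgushev (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

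Carlstein, E. (1986). The use of subseries values for estimating the variance of a general statistic from a stationary sequence. *Annals of Statistics* 14, 1171–1179.

Chang, J., Q. Jiang, T. McElroy and X. Shao (2022). Statistical inference for high-dimensional spectral density matrix. arXiv:2212.13686.

Chernozhukov, V., D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Annals of Statistics* 41, 2786–2819.

Chernozhukov, V., D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. *Annals of Probability* 45, 2309–2352.

Davis, R. A. and T. Mikosch (2009). The extremogram: a correlogram for extreme events. *Bernoulli* 15, 977–1009.

Dette, H., M. Hallin, T. Kley and S. Volgushev (2015). Of copulas, quantiles, ranks and spectra: an $L_1$-approach to spectral analysis. *Bernoulli* 21, 781–831.

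Goto, Y., T. Kley, R. Van Hecke, S. Volgushev, H. Dette and M. Hallin (2022). The integrated copula spectrum. *Annals of Statistics* 50, 3563–3591.

Hagemann, A. (2013). Robust spectral analysis. arXiv:1111.1965.

Kley, T., S. Volgushev, H. Dette and M. Hallin (2016). Quantile spectral processes: asymptotic analysis and inference. *Bernoulli* 22, 1770–1807.

Kreiss, J.-P., A. Leucht and E. Paparoditis (2024). Gaussian approximation for lag-window estimators and the construction of confidence bands for the spectral density. arXiv:2407.12316.

Lalancette, M., S. Engelke and S. Volgushev (2021). Rank-based estimation under asymptotic dependence and independence, with applications to spatial extremes. *Annals of Statistics* 49, 2552–2576.

Li, T.-H. (2008). Laplace periodogram for time series analysis. *Journal of the American Statistical Association* 103, 757–768.

Liu, W. and W. B. Wu (2010). Asymptotics of spectral density estimates. *Econometric Theory* 26, 1218–1245.

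Mathieu, P. and A. Sisto (2020). Deviation inequalities for random walks. *Duke Mathematical Journal* 169, 961–1036.

Mikosch, T. and Y. Zhao (2014). A Fourier analysis of extreme events. *Bernoulli* 20, 803–845.

Mikosch, T. and Y. Zhao (2015). The integrated periodogram of a dependent extremal event sequence. *Stochastic Processes and their Applications* 125, 3126–3169.

Omelka, M., I. Gijbels and N. Veraverbeke (2009). Improved kernel estimation of copulas: weak convergence and goodness-of-fit testing. *Annals of Statistics* 37, 3023–3058.

Segers, J. (2012). Asymptotics of empirical copula processes under non-restrictive smoothness assumptions. *Bernoulli* 18, 764–782.

Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.

Zhang, T. (2022). Asymptotics of sample tail autocorrelations for tail-dependent time series: phase transition and visualization. *Biometrika* 109, 521–534.

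Zhang, T. and B. Xu (2024). Tail spectral density estimation and its uncertainty quantification: another look at tail dependent time series analysis. *Journal of the American Statistical Association* 119, 1424–1433.
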